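\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Non-Uniform Lattices in Baumslag--Solitar Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the combinatorial automorphism group of the Baumslag--Solitar complex $X_{m,n}$ contains a non-uniform lattice exactly when $\gcd(m,n)>1$, and that the lattice can be chosen irreducible, even when $m=n$. This answers a question of Forester. More generally, if $X$ is a generalized Baumslag--Solitar complex without free edges, then $\Aut(X)$ contains a non-uniform lattice if and only if it is not discrete. In that case every positive real number is a covolume, and no non-uniform lattice is finitely generated. For $X_{m,n}$ with $\gcd(m,n)>1$ we also construct continuum many abstract commensurability classes of lattices and, when $m\neq n$, determine the covolumes of uniform lattices.
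\end{abstract}

\maketitle

\section{Introduction}

The Baumslag--Solitar group $BS(m,n)$ acts freely and cocompactly on a locally finite $2$-complex $X_{m,n}$. This complex is homeomorphic to $T\times\R$, where $T$ is the Bass--Serre tree. It depends only on $|m|$ and $|n|$, so we take $m,n\geq1$. Its group $\Aut(X_{m,n})$ of combinatorial automorphisms is locally compact, and Forester \cite{For} began the study of its lattices. The lattices constructed there are torsion-free, hence uniform. Our purpose is to answer \cite[Question 9.3]{For}: does $\Aut(X_{m,n})$ contain non-uniform lattices?

For trees the answer is known.

\begin{theorem}[Carbone \cite{Car}]\label{carbone}
Let $T$ be the universal cover of a finite connected graph with no vertex of valence one. If $\Aut(T)$ is not discrete, then it contains a non-uniform lattice.
\end{theorem}

For $m\geq2$ we have $\Aut(X_{m,m})\cong\Aut(T)\times D_\infty$, so Theorem \ref{carbone} gives non-uniform lattices that are direct products. In this case Forester asks for irreducible ones. We call a lattice \emph{irreducible} if its image in $\Aut(T)$ is not discrete. When $m\neq n$ there is no product decomposition, and every lattice is irreducible. Our main result is the following.

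\begin{theorem}\label{main}
The group $\Aut(X_{m,n})$ contains a non-uniform lattice if and only if $\gcd(m,n)>1$. Whenever this holds, including when $m=n$, it contains an irreducible non-uniform lattice.
\end{theorem}

Forester also suggests studying the question for the complex $X_{(A,\lambda)}$ of an arbitrary labeled graph. We answer it whenever this complex has no free edges, that is, whenever every edge lies in at least two $2$-cells. This holds for every reduced labeled graph with at least one edge. Some hypothesis of this kind is necessary (Remark \ref{flaps}).

\begin{theorem}\label{general}
Let $(A,\lambda)$ be a finite connected labeled graph such that $X=X_{(A,\lambda)}$ has no free edges. The following are equivalent:
\begin{enumerate}
\item $\Aut(X)$ is not discrete;
\item $\Aut(X)$ contains a non-uniform lattice;
\item every positive real number is the covolume of a non-uniform lattice in $\Aut(X)$.
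\end{enumerate}
No non-uniform lattice in $\Aut(X)$ is finitely generated.
\end{theorem}

For the corresponding results on trees see \cite{BL,Ros}. For the complexes $X_{m,n}$ we can say more.

\begin{theorem}\label{extra}
Let $m,n$ be coprime, let $d\geq2$, and let $X=X_{dm,dn}$.
\begin{enumerate}
\item $\Aut(X)$ contains $2^{\aleph_0}$ non-uniform lattices of covolume $8d+8$, no two of which are abstractly commensurable.
\item If $m\neq n$, the covolumes of uniform lattices in $\Aut(X)$ are exactly the numbers $(2d+2)r$ with $r\in\Z[1/d!]$ and $r>0$.
\end{enumerate}
\end{theorem}

Theorems \ref{general} and \ref{extra} together describe all covolumes in $\Aut(X_{m,n})$ when $m\neq n$ and $\gcd(m,n)>1$.

\subsection{Methods}
The complex $X$ branches for two reasons. Strips can meet a line in different positions, or several strips can meet it in the same position. A symmetry that fixes the line can only exploit the second kind of branching. In Section \ref{sec:fold} we separate the two by folding $X$ onto a compact complex $Y$ and recording the multiplicities in an edge-indexed graph. We then pass to a finite cover of $Y$ that turns some labels into valence. Such covers are due to Levitt \cite{Lev}. Verma \cite{Ver} used covers of this type to reduce a question on lattices in $\Aut(X_{m,n})$ to one on graphs, and they play the same role here.

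In Section \ref{sec:lat} we turn graphs of finite groups into lattices in $\Aut(X)$. Edge-indexed graphs and their groupings come from Bass and Kulkarni \cite{BK}, as does the use of a shift to make an action faithful. Thomas \cite{Tho1,Tho2} transferred tree lattices in a similar spirit to right-angled buildings and Davis complexes.

Theorem \ref{general} is proved in Section \ref{sec:chain}. As in Carbone's work, we form an infinite chain of finite pieces along which the groups grow geometrically. We build the pieces directly and do not use Theorem \ref{carbone}. Section \ref{sec:bs} gives explicit lattices in $\Aut(X_{m,n})$ and proves Theorems \ref{main} and \ref{extra}.

\section{Preliminaries}

\subsection{Graphs}
A graph $A$ has a vertex set $V(A)$, a set $E(A)$ of oriented edges with a free involution $e\mapsto\bar e$, and endpoint maps $\partial_0,\partial_1$ with $\partial_1e=\partial_0\bar e$. We write $E_0(v)$ for the set of edges with initial vertex $v$. Removing an edge $e$ means removing both $e$ and $\bar e$. An edge of a connected graph is \emph{non-separating} if its removal leaves the graph connected.

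An \emph{edge-indexed graph} $(A,i)$ is a finite connected graph with a function $i\colon E(A)\to\Z_{\geq1}$. Put $\deg(v)=\sum_{e\in E_0(v)}i(e)$. We call $(A,i)$ \emph{unimodular} if there is a function $\omega\colon V(A)\sqcup E(A)\to\Q_{>0}$ with
\[
\omega(\bar e)=\omega(e)=i(e)\,\omega(\partial_0e)\qquad\text{for all }e\in E(A).
\]

\subsection{Lattices}
Let $X$ be a connected locally finite cell complex. The group $\Aut(X)$ consists of the permutations of the cells induced by cellular homeomorphisms, with the topology of pointwise convergence. We say that an automorphism fixes a subcomplex \emph{pointwise} if it fixes each of its cells. A subgroup $\Gamma$ is discrete exactly when all cell stabilizers $\Gamma_\sigma$ are finite. Its \emph{covolume} is then
\[
\Vol(X/\Gamma)=\sum_{[\sigma]}\frac1{|\Gamma_\sigma|},
\]
where the sum is over the $\Gamma$-orbits of cells.

\begin{proposition}[{\cite[1.5--1.6]{BL}; see also \cite[Section 2]{For}}]\label{criterion}
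Suppose that $\Aut(X)$ acts cocompactly on $X$. A discrete subgroup $\Gamma$ is a lattice if and only if $\Vol(X/\Gamma)<\infty$, and a uniform lattice if and only if $X/\Gamma$ is compact.
\end{proposition}

\subsection{Fibered complexes}
A \emph{fibered complex} $Y$ over a finite connected graph $A$ has an oriented circle $C_v$ for each vertex $v$, and an annulus for each pair $\{e,\bar e\}$. The two boundary circles of the annulus are oriented in parallel. They are attached to $C_{\partial_0e}$ and $C_{\partial_0\bar e}$ by orientation-preserving covering maps of degrees $\lambda(e)$ and $\lambda(\bar e)$.

The circle $C_v$ is divided into $\ell(v)$ \emph{horizontal} edges. The annulus is cut by $\ell(e)=\ell(\bar e)$ \emph{vertical} edges into $\ell(e)$ two-cells. Each of these has $\mu(e)$ horizontal edges on the side attached to $C_{\partial_0e}$, and $\mu(\bar e)$ on the other side. A connected finite cover of a fibered complex is again a fibered complex. The group $H=\pi_1(Y)$ is the fundamental group of a graph of infinite cyclic groups $H_v$, $H_e$ over $A$.

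A \emph{labeled graph} $(A,\lambda)$ determines the fibered complex $Z_{(A,\lambda)}$ with
\[
\ell(v)=1,\qquad \ell(e)=\gcd(\lambda(e),\lambda(\bar e)),\qquad \mu(e)=\lambda(e)/\ell(e).
\]
Its universal cover is $X_{(A,\lambda)}$. Negative labels give the same universal cover as their absolute values, so all our labels are positive. A single loop with labels $m$ and $n$ gives $Z_{m,n}$ and $X_{m,n}$.

\subsection{Trees of lines}
The universal cover of a fibered complex is a \emph{tree of lines}. By this we mean a complex $X$ projecting onto a locally finite tree $T$, with an oriented line over each vertex and a strip over each edge. Each strip is a bi-infinite row of $2$-cells of the same shape, and its two boundary lines are oriented in parallel.

Let $S$ be a strip meeting a line $L$. Its \emph{type} at $L$ is $(r,s)$ if each of its cells has $r$ edges on $L$ and $s$ edges on the opposite line. Its \emph{phase} is the set of vertices of $L$ met by its vertical edges. This is a residue class modulo $r$, so there are $r$ possible phases. Note that $X$ has no free edges exactly when $T$ has no vertex of valence less than two.

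\begin{lemma}\label{propagate}
Let $X$ be a tree of lines and let $g\in\Aut(X)$.
\begin{enumerate}
\item If $g$ carries some line onto a line, then it permutes the lines and the strips. It preserves the orientations of all lines or reverses all of them.
\item If $g$ fixes a line $L$ pointwise, then it permutes the strips at $L$, preserving type and phase. Each of these strips that it preserves is fixed pointwise.
\item If $g$ fixes a closed $2$-cell pointwise, then it fixes the strip containing that cell pointwise.
\item If some line meets at least three strips, then the hypothesis of \textup{(1)} holds for every $g$. Hence $\Aut(X)$ acts on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a $2$-cell with an edge on a line $L$. Its vertical edges are those edges of $c$ that touch $L$ without lying in $L$. Its remaining edges off $L$ lie on the opposite line. So if $gL$ is a line, then $g$ carries each strip at $L$ to a strip at $gL$ of the same type. Its restriction to that strip is determined by its restriction to $L$ and by the image strip. This gives (2), and (1) follows by induction on distance in $T$.

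A vertical edge lies in exactly two $2$-cells, which gives (3) by induction along the strip. For (4), consider the union of the edges that lie in at least three $2$-cells. Its components are the lines meeting at least three strips.
\end{proof}

\begin{lemma}\label{swap}
If $\Aut(X)$ is not discrete, there are a line $L$ and an automorphism $g$ that fixes $L$ pointwise, preserves one strip at $L$, and moves another. In particular, $L$ meets at least three strips and $\Aut(X)$ acts on $T$.
\end{lemma}

\begin{proof}
Some $g\neq1$ fixes a closed $2$-cell pointwise, and hence fixes a strip $S$ pointwise. By Lemma \ref{propagate}(2), $g$ must move some strip. Choose such a strip $S'$ as close to $S$ as possible, and let $L$ be its boundary line nearer to $S$.
\end{proof}

\begin{lemma}\label{linestab}
Suppose that $\Aut(X)$ acts cocompactly on $X$ and acts on $T$, and let $\Gamma$ be a lattice. The stabilizer $\Gamma_L$ of a line $L$ is infinite and acts cocompactly on $L$. Its finite subgroups have bounded order.
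\end{lemma}

\begin{proof}
Since $\Gamma$ is discrete, the map $\Gamma_L\to\Aut(L)=D_\infty$ has finite kernel. This gives the last claim. If $\Gamma_L$ were finite, the vertices of $L$ would lie in infinitely many $\Gamma$-orbits, all with stabilizers of order at most $|\Gamma_L|$. The covolume would then be infinite. So $\Gamma_L$ is infinite, and its image in $D_\infty$ is cocompact.
\end{proof}

\section{Folding a tree of lines}\label{sec:fold}

Let $Y$ be a fibered complex over $A$, with universal cover $\widetilde Y$ and Bass--Serre tree $T_Y$. Let $i$ be an index function on $A$.

\begin{definition}
A graph map $p\colon T\to T_Y$ from a tree is an \emph{$i$-unfolding} if it satisfies the following condition. For each vertex $x$ of $T$, and each edge $\eta\in E_0(p(x))$ lying over $e\in E(A)$, exactly $i(e)$ edges of $E_0(x)$ map to $\eta$. We write
\[
X(Y,i)=T\times_{T_Y}\widetilde Y
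\]
for the pullback, which is a tree of lines over $T$.
\end{definition}

Working outward from a vertex, one sees that an $i$-unfolding exists and is unique up to isomorphism over $T_Y$. So $X(Y,i)$ is well defined. If $Y'\to Y$ is a connected finite cover and $i'$ is the pullback of $i$, then $X(Y',i')=X(Y,i)$, because $\widetilde Y$ and $T_Y$ are unchanged.

\begin{lemma}\label{recognize}
Let $(A,\mu)$ be a labeled graph with $\gcd(\mu(e),\mu(\bar e))=1$ for all $e$. Let $X$ be a tree of lines over $T$, colored by a graph map $T\to A$. Suppose that, for each $e\in E(A)$ and each line $L$ of color $\partial_0e$, the strips of color $e$ at $L$ have type $(\mu(e),\mu(\bar e))$, and that exactly $i(e)\geq 1$ of them lie in each phase. Then $X\cong X(Z_{(A,\mu)},i)$.
\end{lemma}

\begin{proof}
Let $Y=Z_{(A,\mu)}$. Then $\widetilde Y$ has the same description as $X$, with one strip of each color in each phase. Map one line of $X$ to a line of $\widetilde Y$ of the same color, by an orientation-preserving isomorphism. Each adjacent strip has a unique target of the same color and phase, and the map extends uniquely over that strip. Continue outward. The resulting map $X\to\widetilde Y$ is an isomorphism on each strip, and it induces an $i$-unfolding $T\to T_Y$.
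\end{proof}

In particular, if $m$ and $n$ are coprime, then $X_{dm,dn}\cong X(Z_{m,n},i)$, where $i$ is the constant function $d$.

\begin{proposition}\label{fold}
Suppose that $X=X_{(A,\lambda)}$ has no free edges and that $\Aut(X)$ is not discrete. Then $X\cong X(Y,i)$ for a fibered complex $Y$ over a graph $A'$, where:
\begin{enumerate}
\item $(A',i)$ is unimodular;
\item $\deg(v)\geq2$ for every vertex $v$ of $A'$;
\item some edge $e$ of $A'$ satisfies $i(e)\geq2$ and $\deg(\partial_0e)\geq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G\leq\Aut(X)$ be the subgroup preserving the orientations of the lines and the bipartition of $T$. Let $\Gamma_0=G\cap\pi_1(Z_{(A,\lambda)})$. This group has index at most two in $\pi_1(Z_{(A,\lambda)})$. For each line, it contains an element translating that line by one edge.

Color $X$ by the finite graph $A_0=G\backslash T$. The strips of color $e$ all have the same type $(\mu(e),\mu(\bar e))$, and this is a coprime pair. The unit translations show that each line of color $\partial_0e$ has the same number $i(e)$ of these strips in every phase. By Lemma \ref{recognize}, $X\cong X(Y_0,i)$ with $Y_0=Z_{(A_0,\mu)}$.

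In the compact complex $X/\Gamma_0$, let $\omega(v)$ count the $0$-cells of color $v$, and let $\omega(e)$ count the vertical edges of color $e$. Exactly $i(e)$ vertical edges of color $e$ start at each $0$-cell of color $\partial_0e$. Hence $\omega(\bar e)=\omega(e)=i(e)\omega(\partial_0e)$, and $(A_0,i)$ is unimodular.

A line of color $v$ meets
\[
\sigma(v)=\sum_{e\in E_0(v)}i(e)\mu(e)
\]
strips, so $\sigma(v)\geq2$ for all $v$. The automorphism given by Lemma \ref{swap} lies in $G$, and it moves a strip to another of the same color and phase. So there is an edge $e_*$ with $i(e_*)\geq2$ and $\sigma(\partial_0e_*)\geq3$.

It remains to replace $\sigma$ by $\deg$ in these inequalities. Call $v\in V(A_0)$ \emph{terminal} if $E_0(v)$ consists of a single edge $e_v$. Define a homomorphism
\[
\pi_1(Y_0)\longrightarrow\prod_{v\text{ terminal}}\Z/\mu(e_v)\Z
\]
as follows. The generator of a terminal vertex group goes to the generator of its own factor. All other vertex groups and all stable letters go to zero. This is well defined because, at either end of any edge, the edge group maps to zero.

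Let $Y$ be the cover corresponding to the kernel, with underlying graph $A'$. Pull back $i$ and $\omega$. Then $X\cong X(Y,i)$ and (1) holds.

A circle of $Y$ over a terminal vertex $v$ covers $C_v$ with degree $\mu(e_v)$, and it meets $\mu(e_v)$ ends of annuli. The corresponding vertex of $A'$ therefore has degree $\sigma(v)$. A circle over a non-terminal vertex $v$ maps homeomorphically to $C_v$. The corresponding vertex has degree $\deg(v)$, which is a sum of at least two indices. In both cases the degree is at least two, and it is at least three if $v=\partial_0e_*$. This proves (2) and (3).
\end{proof}

\section{Lattices from weighted covers}\label{sec:lat}

\begin{definition}
A \emph{weighted cover} of $(A,i)$ is a connected graph $B$, possibly infinite, with a graph map $\beta\colon B\to A$ and a \emph{mass} function $\omega\colon V(B)\sqcup E(B)\to\Q_{>0}$. We require that:
\begin{enumerate}
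\item $\omega(\bar f)=\omega(f)$, and the \emph{index} $j(f)=\omega(f)/\omega(\partial_0f)$ is an integer, for every edge $f$;
\item for each vertex $b$ and each $e\in E_0(\beta b)$, the indices of the edges in $E_0(b)$ lying over $e$ sum to $i(e)$.
\end{enumerate}
A \emph{grouping} of $B$ is a graph of finite groups $F_b$, $F_f$ over $B$, of orders $1/\omega(b)$ and $1/\omega(f)$. We write $\alpha_f\colon F_f\to F_{\partial_0f}$ for its injections. A family of subgroups $K_b\leq F_b$ and $K_f=K_{\bar f}\leq F_f$ is \emph{compatible} if $\alpha_f(K_f)=K_{\partial_0f}$ for all $f$. The grouping is \emph{effective} if the only compatible family is the trivial one.
\end{definition}

The members of a compatible family are isomorphic to each other, since $B$ is connected.

For a fibered complex $Y$ over $A$, put
\[
c(v)=2\ell(v)+\sum_{e\in E_0(v)}i(e)\ell(e).
\]

\begin{proposition}\label{lattice}
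Let $X=X(Y,i)$, and let $B$ be a weighted cover of $(A,i)$ with an effective grouping. Let $\Gamma$ be the fundamental group of the graph of groups over $B$ with groups $F_b\times H_{\beta b}$ and $F_f\times H_{\beta f}$, and with the product injections. Then $\Gamma$ embeds as a discrete subgroup of $\Aut(X)$, and
\[
\Vol(X/\Gamma)=\sum_{b\in V(B)}c(\beta b)\,\omega(b).
\]
The quotient $X/\Gamma$ is compact if and only if $B$ is finite.
\end{proposition}

\begin{proof}
Let $T$ be the Bass--Serre tree of $\Gamma$. Projection to the second factors commutes with the edge injections. It therefore induces a homomorphism $\rho\colon\Gamma\to H$ and a $\rho$-equivariant map $p\colon T\to T_Y$ (see \cite[Section 2]{Bas}).

Let $x$ be a vertex of $T$ over $b$, and let $f\in E_0(b)$ lie over $e\in E_0(v)$. The edges at $x$ over $f$ are identified with $F_b/F_f\times H_v/H_e$. Under this identification, $p$ is the projection to $H_v/H_e$. So each edge at $p(x)$ over $e$ has $\sum_fj(f)=i(e)$ preimages at $x$, where the sum is over those $f\in E_0(b)$ that lie over $e$. Thus $p$ is an $i$-unfolding, and $\Gamma$ acts diagonally on $T\times_{T_Y}\widetilde Y\cong X$.

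The stabilizer $F_b\times H_v$ of the line over $x$ acts on that line through $H_v$. The action of $H_v$ is free, with quotient $C_v$. Hence the lines over $b$ contribute $2\ell(v)$ orbits of cells, with stabilizers conjugate to $F_b$. In the same way, the open strips over $\{f,\bar f\}$ contribute $2\ell(\beta f)$ orbits, with stabilizers conjugate to $F_f$.

The kernel of the action is normal in $\Gamma$ and lies in every cell stabilizer. It therefore determines a compatible family, and so it is trivial. Cell stabilizers are finite, so $\Gamma$ is discrete. The orbit count gives the claim about compactness, and it also gives
\[
\Vol(X/\Gamma)=\sum_{b\in V(B)}2\ell(\beta b)\omega(b)+\sum_{f\in E(B)}\ell(\beta f)\omega(f).
\]
Grouping the edges by initial vertex yields the stated formula.
\end{proof}

\begin{lemma}\label{effective}
Let $B$ be a weighted cover on which $1/\omega$ takes integer values. Suppose that, for each prime $p$ dividing all of these values, there is a non-separating edge $f$ with $p\mid j(f)$. Then $B$ has an effective grouping.
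\end{lemma}

\begin{proof}
Take each group to be a product of elementary abelian groups, one for each prime. A compatible family splits into its primary parts, so we may treat each prime $p$ separately. The groups are then vector spaces over $\mathbb F_p$. If one of them is zero, any choice of injections will do.

Otherwise, let $f$ be a non-separating edge with $p\mid j(f)$, and put $b=\partial_0f$. Choose all injections other than $\alpha_f$ arbitrarily. Choose a path from $b$ to $\partial_1f$ that avoids $f$ and $\bar f$. Follow the injections and their partial inverses along this path, and then apply $\alpha_{\bar f}^{-1}$. This defines an injective linear map $h\colon D\to F_f$ on a subspace $D\leq F_b$. Every compatible family satisfies $K_b\leq D$ and $\alpha_fh(K_b)=K_b$.

We have $\dim D\leq\dim F_f<\dim F_b$. Choose a basis $u_1,\dots,u_r$ of $D$ and a vector $u_{r+1}\in F_b\setminus D$. Let $\alpha_f\colon F_f\to F_b$ be an injection with $\alpha_f(hu_s)=u_{s+1}$ for $1\leq s\leq r$.

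If $K_b\neq0$, let $s$ be the largest index such that $u_s$ appears in some vector of $K_b$. Applying $\alpha_fh$ to that vector gives a vector of $K_b$ in which $u_{s+1}$ appears. This contradicts either the choice of $s$ or the inclusion $K_b\leq D$. So $K_b=0$.
\end{proof}

\section{Non-uniform lattices of every covolume}\label{sec:chain}

We construct weighted covers by cutting and gluing. Cutting an edge $f$ leaves two half-edges of mass $\omega(f)$: a \emph{tail} at $\partial_0f$ and a \emph{head} at $\partial_1f$. The conditions defining a weighted cover only involve the half-edges at a single vertex. They are therefore preserved when tails and heads over the same edge of $A$, and of equal mass, are glued in any pattern. They are also preserved when all masses in a piece are multiplied by a constant.

We use two further observations. First, a finite weighted cover $B$ of $(A,i)$ gives a unimodular edge-indexed graph $(B,j)$, and every weighted cover of $(B,j)$ is a weighted cover of $(A,i)$.

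Second, every unimodular $(A,i)$ has a finite weighted cover in which all masses are $1$. We call such a cover \emph{plain}. To construct it, scale $\omega$ to be integral and take $\omega(v)$ vertices over each $v$. Give each of them $i(e)$ half-edges for every $e\in E_0(v)$. There are $\omega(e)=\omega(\bar e)$ half-edges over each of $e$ and $\bar e$. Pair them, and take a component.

\subsection{Building a block}

\begin{lemma}\label{cycle}
Suppose that $(A,i)$ satisfies \textup{(1)--(3)} of Proposition \ref{fold}. Then it has a finite weighted cover containing a non-separating edge of index at least two.
\end{lemma}

\begin{proof}
Let $e$ be as in (3), and put $v=\partial_0e$ and $w=\partial_1e$. If $e$ is non-separating, take $A$ itself.

Otherwise, let $A_1\ni v$ and $A_2\ni w$ be the components left after removing $e$. Let $U_1$ and $U_2$ be plain covers of $A_1$ and $A_2$. Attach $i(e)$ tails to each vertex of $U_1$ over $v$, and $i(\bar e)$ heads to each vertex of $U_2$ over $w$. Give all of these mass $1$.

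We may assume that $U_2$ has at least two heads. Suppose that it has only one. Then the vertex over $w$ has valence $\deg(w)-1\geq1$ in the graph $U_2$, and every other vertex has valence at least two. So $U_2$ is not a tree, and we replace it by a connected double cover.

Similarly, we may assume that $U_1$ has at least three tails. If it has fewer, then $i(e)=2$ and there is only one vertex over $v$. That vertex has valence $\deg(v)-2\geq1$ in $U_1$, so the same argument applies.

Replace two tails at one vertex of $U_1$ by a single tail of mass $2$, and call the result $U_1'$. Let $t\geq2$ be its number of tails, and let $h\geq2$ be the number of heads of $U_2$. Take $h$ copies of $U_1'$. For each tail of $U_1'$, take one copy of $U_2$, scaled by the mass of that tail. Glue its $h$ heads to the $h$ copies of that tail.

The result is a finite weighted cover of $(A,i)$. Collapsing each piece to a point gives the complete bipartite graph $K_{h,t}$, in which every edge is non-separating. So each edge formed from a tail of mass $2$ is non-separating, and it has index two.
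\end{proof}

\begin{lemma}\label{block}
Let $(A,i)$ be unimodular, with a non-separating edge $e$ of index $q\geq2$. Then there is a finite weighted cover $B$ with edges $f_0,f_1$ over $e$ such that:
\begin{enumerate}
\item $j(f_0)=q$ and $\omega(f_0)=q\,\omega(f_1)$;
\item $B$ remains connected when both $f_0$ and $f_1$ are removed.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=\partial_0e$, and let $\omega_A$ be the mass function on $A$ with $\omega_A(v)=1$. Thus $\omega_A(e)=q$.

Take a plain cover, with $M$ vertices over $v$, and cut all its edges over $e$. At each vertex over $v$, replace the $q$ tails by one tail of mass $q$. The result $U$ has $M$ tails of mass $q$ and $qM$ heads of mass $1$.

Next, cut $(A,\omega_A)$ at $e$, and replace the tail by $q$ tails of mass $1$. The result $P$ is connected. It has one head of mass $q$ and $q$ tails of mass $1$.

Glue $U$ to $M$ copies of $P$, matching heads with tails of equal mass. Let $B$ be a component containing a copy of $P$. Let $f_0$ be the edge formed from the head of this copy, and let $f_1$ be an edge formed from one of its tails. Then (1) holds.

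Remove from $B$ all edges over $e$, and let $D$ be a component of what remains. It is a finite weighted cover of the connected graph obtained from $A$ by removing $e$. Let $\omega_D(u)$ be the total mass of the vertices of $D$ over $u$. For an edge $g\neq e,\bar e$ of $A$, summing the masses of the edges of $D$ over $g$ gives
\[
i(g)\,\omega_D(\partial_0g)=i(\bar g)\,\omega_D(\partial_1g).
\]
Hence $\omega_D$ is proportional to $\omega_A$, and so the same equation holds for $g=e$. In other words, the tails over $e$ at $D$ have the same total mass as the heads over $e$ at $D$.

Suppose that removing $f_0$ and $f_1$ disconnects $B$. Each resulting component is a union of sets $D$, so the mass leaving it along edges over $e$ equals the mass entering it. But the difference between these masses is one of $\pm q$, $\pm1$ or $\pm q\pm1$, and none of these is zero. This proves (2).
\end{proof}

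\subsection{Chains of blocks}

\begin{proposition}\label{chain}
Let $X$ be as in Proposition \ref{fold}. Every real number $\nu>0$ is the covolume of a non-uniform lattice in $\Aut(X)$.
\end{proposition}

\begin{proof}
Write $X=X(Y,i)$ as in Proposition \ref{fold}. Apply Lemma \ref{cycle}, and then apply Lemma \ref{block} to the cover obtained. This gives a finite weighted cover $B$ of $(A',i)$, an integer $q\geq2$, and edges $f_0,f_1$ lying over the same edge of $A'$ and satisfying (1) and (2) of Lemma \ref{block}. Scale the masses so that the values of $1/\omega$ are integers with greatest common divisor $1$. Put $\kappa=\sum_{b\in V(B)}c(\beta b)\omega(b)$.

Choose $k_0\geq0$ with $\sum_{k\geq k_0}q^{-k}\leq\nu/\kappa$. Expanding the difference in base $q$, we find positive integers $n_k$ such that
\[
\sum_{k\geq k_0}n_kq^{-k}=\nu/\kappa .
\]

For $k\geq k_0$, form $B_k$ by cutting $n_k$ copies of $B$ at $f_0$, gluing them in a cycle, and multiplying all masses by $q^{-k}$. Choose a copy $f_0^k$ of $f_0$ and a copy $f_1^k$ of $f_1$ in $B_k$. By Lemma \ref{block}(2), the graph $B_k$ remains connected when both are removed.

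The edges $f_1^k$ and $f_0^{k+1}$ have the same mass. For each $k\geq k_0$, cut these two edges and glue the tail of each to the head of the other. Call the resulting graph $B_\infty$. Consecutive pieces are now joined by two edges. So $B_\infty$ is connected, and the joining edges are non-separating. The joining edge formed from the tail of $f_0^{k+1}$ has index $q$.

Thus $B_\infty$ is an infinite weighted cover of $(A',i)$. On it, $1/\omega$ takes integer values with greatest common divisor $q^{k_0}$. By Lemma \ref{effective}, it has an effective grouping. Proposition \ref{lattice} now gives a discrete subgroup $\Gamma\leq\Aut(X)$ with non-compact quotient and
\[
\Vol(X/\Gamma)=\kappa\sum_{k\geq k_0}n_kq^{-k}=\nu .
\]
By Proposition \ref{criterion}, $\Gamma$ is a non-uniform lattice.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Proposition \ref{chain} shows that (1) implies (3), and clearly (3) implies (2). A lattice in a discrete group has finite index and is therefore uniform. So (2) implies (1).

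Now let $\Gamma$ be a non-uniform lattice. Then $\Aut(X)$ is not discrete, so it acts on $T$ by Lemma \ref{swap}. By Lemma \ref{linestab}, the quotient $\Gamma\backslash T$ is infinite, since otherwise $X/\Gamma$ would be compact. The rest of the argument adapts the one for tree lattices in \cite{BL}.

Suppose that $\Gamma$ is finitely generated. Choose a finite subtree containing a vertex and its images under the generators. The union of the translates of this subtree is an invariant subtree $T'$ with finitely many orbits of vertices. So $T'\neq T$.

Since $T$ has no leaves, there is a ray $x_0,x_1,\dots$ in which $x_r$ has distance $r$ from $T'$. The vertices $x_r$ lie in distinct orbits. The stabilizer of $x_r$ fixes $x_0$, its nearest point in $T'$. Choose a $0$-cell on the line over each $x_r$. These cells lie in distinct orbits, and their stabilizers are finite subgroups of $\Gamma_{x_0}$. By Lemma \ref{linestab}, these stabilizers have bounded order. Hence $\Vol(X/\Gamma)=\infty$, a contradiction. \qed

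\begin{remark}\label{flaps}
Let $A$ be a loop with two pendant edges attached at its vertex, and let all labels be $1$. Then $X_{(A,\lambda)}$ is a plane with two flaps attached along each of its horizontal lines. Exchanging flaps gives an infinite compact open normal subgroup of the automorphism group. So this group is not discrete, but all its lattices are uniform.
\end{remark}

\section{Lattices in $\Aut(X_{m,n})$}\label{sec:bs}

Let $m,n$ be coprime and $d\geq2$. We work with $X=X_{dm,dn}=X(Z_{m,n},d)$. The graph $A$ is a single loop $e$, and $c=2d+2$. Direct the edges of a weighted cover by their map to $e$. The defining condition is then that, at each vertex, the indices of the outgoing edges sum to $d$, and so do those of the incoming edges.

\subsection{The ladder}
Let $B$ have vertices $u_k$ and $w_k$ of mass $2^{-k}$, for $k\geq0$, and the following directed edges:
\begin{itemize}
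\item edges $w_k\to w_{k+1}$, $u_{k+1}\to u_k$ and $w_k\to u_k$, each of mass $2^{-k}$, for $k\geq0$;
\item two edges $u_0\to w_0$ of mass $1$;
\item $d-2$ loops at each vertex, with the same mass as that vertex.
\end{itemize}
The edge $w_k\to w_{k+1}$ has index two at $w_{k+1}$, and the edge $u_{k+1}\to u_k$ has index two at $u_{k+1}$. All other indices are one. So $B$ is a weighted cover, and its total vertex mass is $4$.

Let $P$ be a countably infinite locally finite $2$-group. Write it as the union of a chain $1=P_0<P_1<\cdots$ with $|P_k|=2^k$. Place $P_k$ on each vertex and edge of mass $2^{-k}$, and use inclusions as the edge maps. This grouping is effective because $P_0=1$. Proposition \ref{lattice} gives a non-uniform lattice $\Gamma(P)$ of covolume $8d+8$.

Each $P_k$ embeds in $\Gamma(P)$. Conversely, a finite subgroup of $\Gamma(P)$ fixes a vertex of $T$. It therefore embeds in some $P_k\times\Z$, and hence in $P$.

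\begin{proof}[Proof of Theorem \ref{extra}(1)]
For $r\geq4$, let
\[
M_r=\langle x,y\mid x^{2^{r-1}}=y^2=1,\ yxy=x^{1+2^{r-2}}\rangle
\]
be the modular group of order $2^r$. It is non-abelian, and all its proper subgroups are abelian. Its center is cyclic, so it has a unique minimal normal subgroup. If $M_r$ embeds in a finite product of groups $M_s$, it therefore embeds in one of the factors. That factor must have $s=r$.

For a non-empty set $S\subseteq\{4,5,\dots\}$, let $P_S$ be the restricted direct product of countably infinitely many copies of each $M_r$ with $r\in S$. Let $\Gamma'$ have finite index in $\Gamma(P_S)$. We claim that $M_r$ embeds in $\Gamma'$ if and only if $r\in S$. One direction follows from the previous paragraph.

For the other, let $r\in S$. Choose a homomorphism $\varphi\colon\Gamma(P_S)\to Q$ to a finite group with $\ker\varphi\leq\Gamma'$. The group $\Gamma(P_S)$ contains $M_r^N$ for every $N$. When $N$ is large, $\varphi$ restricts to the same map $\varphi_0\colon M_r\to Q$ on $|Q|$ of the factors. On the diagonal copy of $M_r$ in these factors, $\varphi$ sends $z$ to $\varphi_0(z)^{|Q|}=1$. So this copy lies in $\Gamma'$.

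Thus $S$ is determined by the abstract commensurability class of $\Gamma(P_S)$, and there are $2^{\aleph_0}$ choices of $S$.
\end{proof}

\subsection{Uniform covolumes}

\begin{proof}[Proof of Theorem \ref{extra}(2)]
Let $\Gamma$ be a uniform lattice, and let $r=\sum1/|\Gamma_x|$, summed over the orbits of $0$-cells. Each $0$-cell meets two horizontal edges and $2d$ vertical edges. Each vertical edge lies in two $2$-cells, and each $2$-cell has two vertical edges. Count orbits of incident pairs, weighted by the reciprocals of the orders of their stabilizers. This shows that the horizontal edges, the vertical edges and the $2$-cells contribute $r$, $dr$ and $dr$ to the covolume. So $\Vol(X/\Gamma)=(2d+2)r$.

Suppose that $g\in\Gamma_x$ has prime order $p>d$. Since $p$ is odd, $g$ fixes the line through $x$ pointwise. Since $m\neq n$, exactly $d$ strips at this line have any given type and phase. So $g$ preserves each of them, and fixes it pointwise by Lemma \ref{propagate}(2). Continuing outward gives $g=1$, a contradiction. Hence all primes dividing $|\Gamma_x|$ are at most $d$, and $r\in\Z[1/d!]$.

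Conversely, let $r\in\Z[1/d!]$ be positive. Write $r=a/b$, where $a\geq d$ and every prime divisor of $b$ is at most $d$. Arrange $a$ vertices of mass $1/b$ in a directed cycle. Assign a different step of the cycle to each prime $p\mid b$. Across that step, place one edge of mass $p/b$ and $d-p$ edges of mass $1/b$. Across each remaining step, place $d$ edges of mass $1/b$.

This is a finite weighted cover, and it satisfies the hypothesis of Lemma \ref{effective}. Proposition \ref{lattice} gives a uniform lattice of covolume $(2d+2)r$.
\end{proof}

\subsection{Irreducible lattices when $m=n$}
Here $X_{d,d}=T\times\R$, where $T$ is the $2d$-regular tree. We twist the groups on the ladder by an automorphism of infinite order.

\begin{proposition}\label{irreducible}
For $d\geq2$, the group $\Aut(X_{d,d})$ contains a non-uniform lattice whose projection to $\Aut(T)$ is injective and has non-discrete image.
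\end{proposition}

\begin{proof}
Let $P_k=2^{-k}\Z/\Z$, and let the generator $t$ of an infinite cyclic group act on each $P_k$ by multiplication by $3$. Place $P_k\rtimes\langle t\rangle$ on each vertex and edge of the ladder of mass $2^{-k}$, with inclusions as the edge maps. Let $\Gamma$ be the fundamental group, taken with respect to a maximal subtree containing the ray $w_0,w_1,\dots$. The indices are unchanged, so the Bass--Serre tree is the $2d$-regular tree $T$.

Define $\tau\colon\Gamma\to\Z$ by sending $t$ to $1$ in every vertex group, and by sending each $P_k$ and each stable letter to $0$. Let $\Gamma$ act on $T\times\R$ by
\[
g(x,s)=(gx,\ s+\tau(g)).
\]
The cell stabilizers are conjugates of the groups $P_k$. The action is faithful because $P_0=1$. The orbit count in Proposition \ref{lattice} applies unchanged, so $\Gamma$ is a non-uniform lattice of covolume $8d+8$.

Suppose that $g\in\Gamma$ acts trivially on $T$. Then $g$ lies in the vertex group $\langle t\rangle$ at $w_0$, say $g=t^r$. As an automorphism of $T\times\R$, it is a translation in the second coordinate. It therefore commutes with the subgroups $P_k$ along the ray, which act trivially on that coordinate. Hence $3^r\equiv1\pmod{2^k}$ for all $k$, and so $r=0$.

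Thus $\Gamma$ injects into $\Aut(T)$. Its image contains the infinite group $\langle t\rangle$, which fixes a vertex, so the image is not discrete.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Now let $m,n\geq1$ be arbitrary. The complex $X_{m,n}$ has no free edges, and $\Aut(X_{m,n})$ is discrete if and only if $\gcd(m,n)=1$ \cite[Theorem 4.8]{For}. So the first assertion follows from Theorem \ref{general}.

Suppose that $\gcd(m,n)>1$. If $m=n$, Proposition \ref{irreducible} provides an irreducible non-uniform lattice. If $m\neq n$, the homomorphism $\Aut(X_{m,n})\to\Aut(T)$ is injective \cite[Section 1]{For}. By Lemma \ref{linestab}, the image of any lattice then has infinite vertex stabilizers. So every lattice is irreducible, and in particular the non-uniform ones are. \qed

\end{document}
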